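\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{deft}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rque}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{On the exact confinement threshold of a tokamak plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Han-Kwan's bi-temperature model of a tokamak plasma. We prove that the ``bad curvature'' equilibrium is nonlinearly stable if and only if the temperature gradient is at least $4/(5\pi^2)$, equality included. We also compute, with its exact constant, the largest size that a small perturbation can reach on either side of this threshold. We then find the threshold for every aspect ratio and every monotone transition from hot to cold plasma, continuous or not. At the threshold itself, some smooth profiles are nonlinearly unstable although they have no growing mode. Finally, we obtain the corresponding sharp criterion for the drift-kinetic equation.
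\end{abstract}

\section{Introduction}

\subsection{A bi-temperature model for magnetic confinement}

In a tokamak, the variation of the magnetic intensity makes hot particles drift faster than cold ones. The resulting separation of charges creates an electric drift, which may carry the plasma towards the wall. To study this mechanism, Han-Kwan \cite{HK} introduced the system
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t\rho^\pm-T^\pm\partial_{x_2}\rho^\pm+E^\perp\cdot\nabla\rho^\pm=0,\\[2pt]
E=-\nabla V,\qquad -\Delta V=\rho^++\rho^--1,\\[2pt]
V=0\ \text{ on } x_1=0,L.
\end{array}\right.
\end{equation}
Here $E^\perp=(E_2,-E_1)$, and $\rho^\pm$ are the densities of two phases with constant temperatures $T^+>T^-$. The box is $[0,L]\times\mathbb{R}/\ell L\mathbb{Z}$. The aspect ratio $\ell$ is $1$ in \cite{HK} and is arbitrary here. We denote the temperature gradient and the lowest wave number by
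\[
\beta=\frac{T^+-T^-}{L},\qquad k=\frac{2\pi}{\ell}.
\]
Each profile $\Phi:(0,1)\to[0,1]$ gives a steady state without electric field,
\[
\mu_\Phi=\big(1-\Phi(x_1/L),\ \Phi(x_1/L)\big).
\]
Increasing profiles describe the \textbf{bad curvature} side of the tokamak, and decreasing ones the \textbf{good curvature} side. The equilibria $\mu^{bad}$ and $\mu^{good}$ of \cite{HK} correspond to $\Phi(x)=x$ and $\Phi(x)=1-x$.

By a solution we mean the global Yudovich solution issued from bounded data. We refer to \cite[Theorem 3.1]{HK}, whose proof does not depend on $\ell$ or on the sign and mass of the data.

\begin{deft}
A steady state $\mu$ is stable in a given norm if $\sup_{t\ge0}\|\rho(t)-\mu\|$ tends to $0$ with $\|\rho(0)-\mu\|$, uniformly over all solutions $\rho$. It is unstable otherwise.
\end{deft}

\subsection{Objectives and results of this paper}

The main theorem of \cite{HK} states, for $\ell=1$ and in $L^2$, that $\mu^{good}$ is stable, and that $\mu^{bad}$ is unstable if $\beta<4/(5\pi^2)$ and stable if $\beta>1/\pi^2$. The last regime is interpreted as the high confinement mode, or H-mode. Three questions are left open there: the intermediate range of $\beta$, profiles which are not linear, and the kinetic model.

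Zhelyazov, Han-Kwan and Rademacher \cite{ZHR} considered general $\ell$ and added viscosity. They found that the inviscid linear threshold is $4/(\pi^2+k^2)$, and that the viscous bifurcations are supercritical. Their global stability condition is $\beta>4/\pi^2$, which is also what the energy argument of \cite{HK} gives once its numerical factors are corrected (see \eqref{F}). To our knowledge, the nonlinear stability of \eqref{model} between the linear and the energy thresholds has remained open.

Our first result closes this gap and gives the optimal estimate. We measure perturbations by their root mean square
\[
d(t)=\Big(\frac{1}{2\ell L^2}\int|\rho^+-\mu^+|^2+|\rho^--\mu^-|^2\,dx\Big)^{1/2}.
\]
For $\mu=\mu^{bad}$ and $\delta>0$, let $M(\beta,\delta)$ be the supremum of $d(t)$ over all $t\geq0$ and all solutions with $d(0)\le\delta$.

\begin{thm}\label{thmA}
Let $\beta_c=4/(\pi^2+k^2)$, so that $\beta_c=4/(5\pi^2)$ if $\ell=1$, and let $\eps=1-\beta_c/\beta$.
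\begin{enumerate}
\item (Exact threshold) The equilibrium $\mu^{bad}$ is stable in $L^2$ if and only if $\beta\ge\beta_c$. In that case, with $C$ depending only on $\ell$,
\begin{equation}\label{global}
M(\beta,\delta)\le\frac{C\delta}{\sqrt{\eps+\min(\delta,1)}}\qquad\text{for all }\delta>0.
\end{equation}
\item (Exact amplitude) As $(\eps,\delta)\to(0,0)$, with $\eps$ of either sign, $M(\beta,\delta)^2/m\to1$, where
\begin{equation}\label{defm}
m=\begin{cases}\delta^2/\eps&\text{if }\eps\ge\kappa\delta,\\ (2\kappa\delta-\eps)/\kappa^2&\text{if }\eps\le\kappa\delta,\end{cases}
\qquad \kappa=\frac{\pi}{\sqrt2}.
\end{equation}
\end{enumerate}
\end{thm}

Thus $M(\beta_c,\delta)\sim(2\sqrt2\,\delta/\pi)^{1/2}$, and the H\"older exponent $1/2$ at the threshold is optimal. Slightly below the threshold, the instability of infinitesimal perturbations saturates at an amplitude equivalent to $\sqrt{2|\eps|}/\pi$.

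Next, let $\Phi$ be any nondecreasing, nonconstant profile, and let $d\Phi$ be its Stieltjes measure on $(0,1)$. Jumps are allowed, so a sharp interface between the two phases is included. Set
\begin{equation}\label{deflambda}
\lambda=\min_{\phi\in H^1_0(0,1)}\frac{\int_0^1(\phi'^2+k^2\phi^2)\,dx}{\int\phi^2\,d\Phi},
\qquad \beta_c=\frac4\lambda .
\end{equation}
Let $\phi$ be the positive minimizer with $\int\phi^2d\Phi=2$. If $\Phi$ is smooth, by which we mean $\Phi\in C^\infty([0,1])$, we also set
\begin{equation}\label{defGamma}
\Gamma=-\int_0^1\Phi'\,\phi^2\,(\phi\phi')'\,dx .
\end{equation}
For $\Phi(x)=x$ one finds $\lambda=\pi^2+k^2$, $\phi=2\sin\pi x$ and $\Gamma=4\pi^2$.

\begin{thm}\label{thmB}
If $\Phi$ is nonincreasing, then $\mu_\Phi$ is stable in $L^r$, $1<r<\infty$, for all $\beta>0$. If $\Phi$ is nondecreasing and nonconstant, the following holds.
\begin{enumerate}
\item (Nonlinear stability) If $\beta>\beta_c$, then $\mu_\Phi$ is stable in $L^r$, $1<r<\infty$.
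\item (Nonlinear instability) If $\beta<\beta_c$, there are $\eta_*>0$ and a family of solutions, with $0\le\rho^\pm\le1$ and zero total charge, such that $\sup_t\|E(t)\|_{L^2}\ge\eta_*$ although the data tend to $\mu_\Phi$ in every $L^r$, $r<\infty$. If $\Phi$ is smooth, the data converge in $C^\infty$.
\item (Critical gradient) Let $\Phi$ be smooth and $\beta=\beta_c$. The conclusion of 1 holds if $\Gamma>0$, and that of 2 holds if $\Gamma<0$. For every $\ell$, both signs occur among profiles with $\Phi'>0$ on $[0,1]$.
\end{enumerate}
\end{thm}

Growing modes exist exactly when $\beta<\beta_c$. Hence spectral and nonlinear stability are equivalent for all monotone profiles away from the threshold, and the equivalence can fail at the threshold.

Our last result concerns the drift-kinetic equation from which \eqref{model} is obtained in \cite{HK}. With $L=1$ and in the variable $T=|v|^2/2$, it reads
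\begin{equation}\label{kin}
\partial_tf-T\partial_{x_2}f+E^\perp\cdot\nabla f=0,\qquad -\Delta V=\int_0^\infty f\,dT-1,
\end{equation}
with $E=-\nabla V$ and the same boundary condition. We consider data such that $\int(1+T)\|f(0,\cdot,T)\|_{L^\infty}dT<\infty$. Let $\cM^\pm=e^{-T/T^\pm}/T^\pm$ be two Maxwellians with $T^+>T^->0$. They cross at a single point $T_0>0$, and we set
\[
D=\int_0^\infty\frac{\cM^+(T)-\cM^-(T)}{T-T_0}\,dT\in(0,\infty).
\]

\begin{thm}\label{thmC}
Let $\Phi$ be nondecreasing and nonconstant. In the norm $\int_0^\infty(1+T)\|f(\cdot,T)\|_{L^2}\,dT$, the steady state $f_*=(1-\Phi)\cM^++\Phi\cM^-$ of \eqref{kin} is stable if $D<\lambda$ and unstable if $D>\lambda$.
\end{thm}

Let us explain the proofs and their antecedents. The energy of \cite{HK}, which is of Arnold's type \cite{Arn}, loses its coercivity too early because of modes independent of $x_2$. The Casimirs freeze these modes to leading order. Wirosoetisno and Shepherd \cite{WS} and Lin \cite{Lin} used Casimirs in this spirit for the Euler equation, and Wang \cite{Wang} treats a critical case of Arnold's theorem in a channel. The cubic oscillator behind \eqref{defm} is analogous to the one formally derived by Pedlosky \cite{Ped} for baroclinic waves. The idea of bounding the saturation of an instability by conservation laws is due to Shepherd \cite{She}.

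For general profiles we work among rearrangements, following Burton \cite{Bur}. As in Lemou, M\'ehats and Rapha\"el \cite{LMR}, we also rearrange along a perturbed stream function. Our main tool, Lemma \ref{key}, is an $H^{-1}$ estimate with the sharp constant. It refines the $L^1$ estimate of Marchioro and Pulvirenti \cite{MP}; see also \cite{CJL}. It lets the energy control the whole solution by finitely many modes, so that a bootstrap in the manner of \cite{BGS} proves instability without any regularity of $\Phi$. For a different drift-kinetic model, Plunk \cite{Plu} deduced nonlinear stability from linear stability by diagonalizing the linear operator.

\subsection{Organization of the paper}

Section \ref{s2} sets up the invariants and the equations for the modes. Section \ref{s3} proves Theorem \ref{thmA}, except for the instability when $\beta<\beta_c$, which is a case of Theorem \ref{thmB}. Section \ref{s4} proves Theorem \ref{thmB} away from the threshold, and Section \ref{s5} treats the threshold. Section \ref{s6} deals with the kinetic equation.

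\section{The model and its modes}\label{s2}

\subsection{Symmetric form and energy}

Dividing lengths by $L$ leads to $L=1$, with temperatures $T^\pm/L$. We write $(x,y)$ for the points of $\Omega=(0,1)\times\mathbb{R}/\ell\mathbb{Z}$, and \emph{we normalize $dy$ to have total mass one}. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\{f,g\}=f_xg_y-f_yg_x$. We move to the frame of the mean drift, take $\beta t/2$ as the new time, and set
\[
p=1-\rho^+,\quad q=\rho^-,\quad u=\frac{2V}{\beta},\quad
\omega=\frac{q-p}2,\quad\theta=\frac{q+p}2-\Phi,\quad\nu=\frac4\beta .
\]
Then $d^2=\|\omega\|^2+\|\theta\|^2$, the equilibrium is $p=q=\Phi$, and \eqref{model} becomes
\begin{equation}\label{sym}
\partial_tq+\{u+x,q\}=0,\qquad\partial_tp+\{u-x,p\}=0,\qquad-\Delta u=\nu\omega,\quad u|_{\partial\Omega}=0 .
\end{equation}
The two velocity fields are log-Lipschitz, divergence free and tangent to the walls. So $p$ and $q$ are transported by measure-preserving flows and are continuous in time in $L^r$, $r<\infty$. Let $\tilde p,\tilde q$ be obtained by transporting $\Phi$ along the same two flows. Then
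\begin{equation}\label{follow}
\|p(t)-\tilde p(t)\|_{L^r}=\|p(0)-\Phi\|_{L^r},\qquad
\|q(t)-\tilde q(t)\|_{L^r}=\|q(0)-\Phi\|_{L^r}.
\end{equation}
For every Lipschitz function $\chi$,
\begin{equation}\label{weak}
\frac d{dt}\int\omega\chi=\int\theta\chi_y+\int\omega\{u,\chi\},\qquad
\frac d{dt}\int\theta\chi=\int\omega\chi_y+\int(\Phi+\theta)\{u,\chi\}.
\end{equation}
The first identity shows that $u$ is Lipschitz in time with values in $H^1_0$, and that $\frac d{dt}\|\nabla u\|^2=2\nu\int\theta u_y$. The second gives $\frac d{dt}\int x\theta=-\int\theta u_y$. Therefore the energy
\begin{equation}\label{H}
\cH(p,q)=\int x(2\Phi-p-q)-\frac1\nu\|\nabla u\|^2
\end{equation}
is conserved.

\subsection{The equations for the modes}

Let $\Phi$ be nondecreasing and nonconstant. For $v\in H^1_0(\Omega)$, with average $\langle v\rangle$ in $y$, define
\[
[v]^2=\iint|v(s,y)-\langle v\rangle(s)|^2\,dy\,d\Phi(s).
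\]
This quadratic form is invariant under translations in $y$. It is compact, because $H_0^1(\Omega)$ embeds compactly in $C([0,1];L^2_y)$. Its eigenfunctions relative to $\|\nabla v\|^2$, with nonzero eigenvalues $1/\lambda_n$, are therefore the real and imaginary parts of functions $\psi_n=\phi_n(x)e^{ik_ny}$, where $k_n\in k\mathbb{N}^*$, $\phi_n$ is real, and
\[
-\phi_n''+k_n^2\phi_n=\lambda_n\phi_n\,d\Phi,\qquad\int\phi_n^2\,d\Phi=2,\qquad\lambda_n\nearrow\infty .
\]
Each $\phi_n$ is Lipschitz, since $\phi_n''$ is a finite measure. The modulus of a minimizer in \eqref{deflambda} is a minimizer, and is positive by positivity of the Green function. So the minimizer is unique up to a factor, and $\lambda_1=\lambda<\lambda_2$, $k_1=k$, $\phi_1=\phi$. In particular $[v]^2\le\|\nabla v\|^2/\lambda$.

Set $X_n=\int\omega\bar\psi_n$ and $Y_n=-i\int\theta\bar\psi_n$. The Poisson equation gives $\iint u\bar\psi_n\,dy\,d\Phi=\nu X_n/\lambda_n$. Hence, for each $J$,
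\begin{equation}\label{trunc}
[u]^2\le\sum_{n\le J}\frac{\nu^2}{\lambda_n^2}|X_n|^2+\frac{\|\nabla u\|^2}{\lambda_{J+1}} .
\end{equation}
Since $\int\{u,\chi\}\,dy=\partial_x\int u\chi_y\,dy$, we also have $\int\Phi\{u,\bar\psi_n\}=ik_n\nu X_n/\lambda_n$. So \eqref{weak} yields
\begin{equation}\label{modes}
\dot X_n=k_nY_n+\int\omega\{u,\bar\psi_n\},\qquad
\dot Y_n=-k_n\Big(1-\frac\nu{\lambda_n}\Big)X_n-i\int\theta\{u,\bar\psi_n\}.
\end{equation}
The linear part has the eigenvalues $\pm k_n\sqrt{\nu/\lambda_n-1}$. There is a growing mode exactly when $\nu>\lambda$, that is, when $\eps:=1-\beta_c/\beta=1-\nu/\lambda$ is negative.

We drop the index $1$ and decompose orthogonally in $H^1_0$:
\[
u=(1-\eps)\re(X\psi)+v .
\]
We also set $R=|X|$, $P=\re(\bar XY)/R$ and $\zeta=\phi\phi'$.

\begin{lem}\label{radial}
Let $\Phi$ be smooth and $|\eps|\le1/2$. Whenever $R>0$,
\[
|\dot R-kP|\le C\|\omega\|\,\|\nabla v\|,\qquad
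\dot P\ge-kR\Big(\eps+(1-\eps)\int\theta\zeta\Big)-\frac CR\|\omega\|\,\|\theta\|\,\|\nabla v\| .
\]
\end{lem}

\begin{proof}
We have $\{\re(X\psi),\bar\psi\}=-ikX\zeta$. Moreover $\int\omega\zeta=\nu^{-1}\int\nabla v\cdot\nabla\zeta$ and $R\le C\|\omega\|$. So \eqref{modes} reads
\[
\dot X=kY+O(\|\omega\|\|\nabla v\|),\qquad
\dot Y=-k\Big(\eps+(1-\eps)\int\theta\zeta\Big)X+O(\|\theta\|\|\nabla v\|).
\]
Write $X=Re^{i\alpha}$ and $Y=(P+iP_\perp)e^{i\alpha}$. The first equation gives the bound on $\dot R$, and also $R\dot\alpha=kP_\perp+O(\|\omega\|\|\nabla v\|)$. Finally $\dot P=\re(e^{-i\alpha}\dot Y)+\dot\alpha P_\perp$. We discard the term $kP_\perp^2/R\ge0$ and use $|P_\perp|\le C\|\theta\|$.
\end{proof}

\section{On the stability of the linear profile}\label{s3}

In this section $\Phi(x)=x$. The Casimir $\frac12\int(p^2+q^2)-\int x^2=2\int x\theta+d^2$ is conserved. Adding it to $\cH$, we recover the invariant of \cite{HK,ZHR}:
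\begin{equation}\label{F}
\mathcal F=\|\theta\|^2+Q(\omega),\qquad Q(\omega)=\|\omega\|^2-\nu\int\omega(-\Delta)^{-1}\omega .
\end{equation}
It is coercive exactly when $\nu<\pi^2$, that is, when $\beta>4/\pi^2$.

Let $g_j(x)=\sqrt2\sin j\pi x$. We split $\omega=\omega_c+\omega_l+\omega_h$ along the eigenfunctions of the Dirichlet Laplacian. The critical part is $\omega_c=\re(X\psi)$, and $\|\omega_c\|=R$. The low part $\omega_l$ is the projection on the finitely many $g_j$ with $j^2\pi^2\le\lambda$. The high part $\omega_h$ involves only eigenvalues larger than $\lambda$. Hence there are $\eps_0,c>0$ such that, for $\eps\ge-\eps_0$,
\begin{equation}\label{Q}
Q(\omega)=\eps R^2+Q(\omega_l)+Q(\omega_h),\qquad c\|\omega_h\|^2\le Q(\omega_h)\le\|\omega_h\|^2 .
\end{equation}
For a solution with $d(0)\le\delta$, and with $\eps_\pm=\max(\pm\eps,0)$, we set
\[
b^2=d^2-R^2,\qquad Z=\int\theta g_2,\qquad\sigma^2=\delta^2+\eps_-R^2,\qquad\eta=\delta+d .
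\]

\subsection{The upper bound}

\begin{prop}\label{apriori}
There are $\eta_0,C>0$, depending only on $\ell$, such that for $\eps\ge-\eps_0$, at every time when $\eta\le\eta_0$,
\begin{align}
b^2+R^4+|\eps|R^2&\le C\sigma^2,\label{a1}\\
|Z-Z(0)-\kappa R^2|&\le C\eta\sigma,\label{a2}\\
(Z(0)+\kappa R^2)^2+\eps R^2&\le\delta^2+C\eta\sigma^2.\label{a3}
\end{align}
\end{prop}

\begin{proof}
Let $G_j$ be a primitive of $g_j$ on $\mathbb{R}$. All its derivatives are bounded. We have $\|\omega_c\|_{L^\infty}\le2R$ and $\|q-x-\omega_c\|\le2b$. Expanding first around $x+\omega_c$ and then around $x$, we get
\[
\int G_j(q)=\int G_j(x)+\int g_j\,(\theta+\omega)+\frac12\int g_j'\,\omega_c^2+O(R^3+db).
\]
The same formula holds for $p$, with $\theta-\omega$ in place of $\theta+\omega$. Both left-hand sides are conserved, and at time $0$ the last two terms are $O(\delta^2)$. Since $\langle\omega_c^2\rangle=R^2(1-\cos2\pi x)$, we have $\frac12\int g_2'\omega_c^2=-\kappa R^2$. Take the difference of the two identities for $j^2\pi^2\le\lambda$, and their sum for $j=2$. This gives
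\[
\|\omega_l-\omega_l(0)\|+|Z-Z(0)-\kappa R^2|\le C\eta(R^2+b+\delta).
\]
As $|Z|\le b$ and $|Z(0)|\le\delta$, it follows for small $\eta_0$ that
\begin{equation}\label{frozen}
R^2\le C(b+\delta),\qquad\|\omega_l-\omega_l(0)\|+|Z-Z(0)-\kappa R^2|\le C\eta(b+\delta).
\end{equation}
In particular $Q(\omega_l)$ differs from its initial value by at most $C\eta(b+\delta)^2$. The conservation of $\mathcal F$, together with \eqref{Q} and $\eps\le1$, now gives
\begin{equation}\label{en}
\|\theta\|^2+\eps R^2+c\|\omega_h\|^2\le\delta^2+C\eta(b+\delta)^2 .
\end{equation}
Since also $\|\omega_l\|\le\delta+C\eta(b+\delta)$, we obtain $b^2+\eps_+R^2\le C\sigma^2+C\eta b^2$. The last term is absorbed for small $\eta_0$. Then \eqref{frozen} gives \eqref{a1} and \eqref{a2}. Finally, \eqref{a3} follows from \eqref{en}, \eqref{a2} and $Z^2\le\|\theta\|^2$.
\end{proof}

By \eqref{a1}, $R^4\le C(\delta^2+\eps_-R^2)$, so that $R^2+b\le C(\delta+\eps_-)$. Thus $\eta\le\eta_0$ implies
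\begin{equation}\label{etasmall}
\eta\le C\sqrt{\delta+\eps_-}.
\end{equation}
If $\delta+\eps_-$ is small, continuity in time shows that \eqref{a1}--\eqref{a3} and \eqref{etasmall} hold for all $t\ge0$.

For $\eps\ge0$ and small $\delta$, we get $b\le C\delta$ and $(\eps+\delta)R^2\le C\delta^2$, which is \eqref{global}. For $\delta$ bounded from below, \eqref{global} follows from $d(t)\le\delta+1$, a consequence of \eqref{follow}. This proves stability for all $\beta\ge\beta_c$.

We turn to the exact constant. The function $h(n)=(\kappa n-\delta)_+^2+\eps n$ is convex, with $h(0)=0$ and $h(m)=\delta^2$. By \eqref{a3}, $h(R^2)\le\delta^2+C\eta\sigma^2$. Suppose that $R^2>m$.
\begin{itemize}
\item If $\eps\ge0$, then $h(R^2)\ge\delta^2R^2/m$ and $\sigma=\delta$.
\item If $\eps<0$, then $h(R^2)-\delta^2=\kappa^2R^2(R^2-m)$ and $\sigma^2\le2\kappa^2mR^2$.
\end{itemize}
In both cases $R^2\le(1+C\eta)m$. Moreover $\delta^2\le\max(\eps,\kappa\delta)\,m$, so $b^2\le C\sigma^2=o(m)$. Hence $M^2\le(1+o(1))m$ as $(\eps,\delta)\to(0,0)$.

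\subsection{Optimality of the bound}

Fix $\tau\in(0,1/2)$. For $(\eps,\delta)$ small, we exhibit a solution with $d(0)=\delta$ which reaches $R^2=(1-\tau)m$. This will prove part 2 of Theorem \ref{thmA}. Constants may now depend on $\tau$. Note that $m\to0$ and $\delta^2=o(m)$.

Let $z=\min(\delta,\kappa m)$, $Z_0=-(1-\tau)z$, and
\[
W(n)=(1-\tau^2)\delta^2-(Z_0+\kappa n)^2-\eps n .
\]
The inequality $(\kappa n-z)^2+\eps n\le\delta^2$ holds at $n=0$ and at $n=m$, hence on $[0,m]$. On this interval it implies $W((1-\tau)n)\ge\tau(1-\tau)(2\delta^2-\eps n)$, and also $\eps n\le\delta^2$. Therefore
\begin{equation}\label{Wpos}
W(n)\ge\frac\tau2(\delta^2+\eps_-n)\qquad\text{for }0\le n\le(1-\tau)m .
\end{equation}
With $P_0=\sqrt{W(0)}$, we choose
\[
\omega(0)=2\tau\delta\sin\pi x\cos ky,\qquad\theta(0)=Z_0\,g_2-2P_0\sin\pi x\sin ky .
\]
Then $d(0)=\delta$, $R(0)=\tau\delta$, $P(0)=P_0$ and $Z(0)=Z_0$. These data are smooth, have zero total charge, and satisfy $0\le\rho^\pm\le1$.

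Let $[0,t_*)$ be the maximal interval on which
\[
R>\tau\delta/2,\qquad P>\sqrt\tau\,\sigma/4,\qquad R^2<(1-\tau)m .
\]
These conditions hold at $t=0$. On $[0,t_*)$, \eqref{a1} gives
\[
\sigma+\eta+\|\omega\|\le CR,\qquad P+\|\theta\|+\|\nabla v\|+R^2+|\eps|R\le C\sigma,\qquad R^2|W'(R^2)|\le C\sigma^2 .
\]
Since $\zeta=2\kappa g_2$, Lemma \ref{radial} and \eqref{a2} yield
\[
\dot R=kP+O(R\sigma),\qquad\dot P\ge kRW'(R^2)-C\sigma^2 .
\]
As $R$ is small, $\dot R\ge c\sigma\ge c\delta$. So $R$ and $\sigma$ are nondecreasing, and $t_*<\infty$. Furthermore,
\[
\frac d{dt}\big(P^2-W(R^2)\big)\ge-C\sigma^3\ge-C\sigma^2\dot R .
\]
Initially $P^2-W(R^2)=W(0)-W(\tau^2\delta^2)=o(\delta^2)$. Integrating and using \eqref{Wpos}, we find
\[
P^2\ge W(R^2)-o(\delta^2)-CR\sigma^2\ge\tau\sigma^2/4 .
\]
So neither of the first two conditions fails at $t_*$. Consequently $R(t_*)^2=(1-\tau)m$. \qed

\section{On stability and instability for monotone profiles}\label{s4}

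From now on, constants may depend on $\Phi$, $\ell$ and the temperatures. Unless otherwise stated, $\Phi$ is nondecreasing and nonconstant. Note that $d\Phi$ has mass at most one.

\subsection{A sharp estimate for rearrangements}

We call \emph{rearrangement} of $\Phi$ any function $\Phi(\xi)$, where $\xi:\Omega\to(0,1)$ is measurable and $|\{\xi>s\}|=1-s$ for all $s$. Measure-preserving flows preserve this class.

Let $U$ be Lipschitz, zero on the walls, with $\eta:=\|U_x\|_{L^\infty}\le1/2$. Then $|U|\le\eta$, and $x+U$ increases from $0$ to $1$ on each line $y=\mathrm{const}$. Define the level $l(s)$ and the curve $x_s(y)$ by
\[
|\{x+U>l(s)\}|=1-s,\qquad x_s(y)+U(x_s(y),y)=l(s).
\]
Then $\int x_s\,dy=s$. Hence $|l(s)-s|\le\eta$, $|x_s-s|\le2\eta$, and $l$ is bi-Lipschitz with $l'\ge1/2$. We set
\[
\xi_U=l^{-1}(x+U),\qquad q[U]=\Phi(\xi_U),\qquad A_U(q)=\int(x+U)\,(q[U]-q).
\]
In particular $q[0]=\Phi$, and we write $A=A_0$.

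If $\langle U\rangle=0$, averaging the relation $x_s=l(s)-U(s,y)+O(\eta^2)$ gives $x_s=s-U(s,y)+O(\eta^2)$. Since $q[U]-\Phi=\int(\one_{x>x_s}-\one_{x>s})\,d\Phi(s)$, we then have, for Lipschitz $\chi$,
\begin{equation}\label{firstorder}
\int\chi\,(q[U]-\Phi)=\iint U\chi\,dy\,d\Phi+O(\eta^2).
\end{equation}
The choice $\chi=x$ shows that $A(q[U])=O(\eta^2)$ in this case.

\begin{lem}\label{key}
For every rearrangement $q$ of $\Phi$, the quantity $A_U=A_U(q)$ is nonnegative, and
\begin{equation}\label{L1}
\|q-q[U]\|_{L^1}\le C\sqrt{A_U}.
\end{equation}
For every $v\in H^1_0(\Omega)$,
\begin{equation}\label{Hm1}
\Big|\int v\,(q-q[U])\Big|\le\sqrt{2A_U}\,\Big([v]+C\big(\eta^{1/2}+A_U^{1/8}\big)\|\nabla v\|\Big).
\end{equation}
If $\Phi$ is Lipschitz, then also $\|q-q[U]\|^2\le CA_U$.
\end{lem}

\begin{proof}
Let $q=\Phi(\xi)$ and $e_s=\one_{\xi>s}-\one_{\xi_U>s}$, so that $q-q[U]=\int e_s\,d\Phi(s)$ almost everywhere. The function $e_s$ has mean zero. It is nonnegative for $x<x_s$ and nonpositive for $x>x_s$. Hence
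\begin{equation}\label{layer}
A_U=\int\alpha_s\,d\Phi(s),\qquad\alpha_s=\int|x+U-l(s)|\,|e_s|\ge(1-\eta)\int a_s(y)\,dy,
\end{equation}
where $a_s(y)=\int_0^1|x-x_s(y)|\,|e_s|\,dx$.

Fix $s$ and $y$, and let $m_\pm$ be the lengths of the sets $\{x:e_s=\pm1\}$. Each set lies on one side of $x_s$, so $a_s\ge(m_+^2+m_-^2)/2$. With $h_s(y)=\int e_s\,dx=m_+-m_-$, we deduce
\begin{equation}\label{bath}
h_s^2\le2a_s,\qquad\int|e_s|\,dx\le2\sqrt{a_s},\qquad\int|x-x_s|^{1/4}|e_s|\,dx\le2a_s^{5/8}.
\end{equation}
The third bound follows from the second by H\"older's inequality. The second also gives \eqref{L1}.

Let $K(y)$ be the $C^{1/4}$ seminorm of $v(\cdot,y)$. In one dimension,
\[
K\le\big(2\|v\|_{L^\infty_x}\|v_x\|_{L^2_x}\big)^{1/2}\le C\|v\|_{L^2_x}^{1/4}\|v_x\|_{L^2_x}^{3/4}.
\]
Since $\sup_y\|v\|_{L^2_x}\le C\|\nabla v\|$, we get $\|K\|_{L^{8/3}}\le C\|\nabla v\|$. By \eqref{bath} and H\"older's inequality with exponents $8/3$ and $8/5$,
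\[
\Big|\int ve_s-\int v(x_s(y),y)\,h_s(y)\,dy\Big|\le2\int Ka_s^{5/8}dy\le C\|\nabla v\|\,\alpha_s^{5/8}.
\]
Next, $|v(x_s,y)-v(s,y)|\le\sqrt{2\eta}\,\|v_x\|_{L^2_x}$. Because $\int h_s\,dy=0$, we may also subtract $\langle v\rangle(s)$ from $v(s,y)$. Thus
\[
\Big|\int ve_s\Big|\le\sqrt{\frac{2\alpha_s}{1-\eta}}\Big(\|v(s,\cdot)-\langle v\rangle(s)\|_{L^2_y}+\sqrt{2\eta}\,\|\nabla v\|\Big)+C\|\nabla v\|\,\alpha_s^{5/8}.
\]
Integrating against $d\Phi$ and using H\"older's inequality proves \eqref{Hm1}.

Finally, let $\Phi$ be $\Lambda$-Lipschitz. Then $|x+U-l(s)|\ge|\xi_U-s|/2\ge|\Phi(\xi_U)-\Phi(s)|/(2\Lambda)$. At a given point, $|e_s|=1$ for $s$ between $\xi_U$ and $\xi$. Integrating \eqref{layer} first in $s$, we obtain $A_U\ge\|q-q[U]\|^2/(4\Lambda)$.
\end{proof}

\subsection{Nonlinear stability}

For a pair $(p,q)$ of rearrangements, set $\cA=A(p)+A(q)\in[0,2]$, so that $\cH=\cA-\nu^{-1}\|\nabla u\|^2$. The next lemma reduces arbitrary perturbations to such pairs, by the argument of \cite{Bur}.

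\begin{lem}\label{burton}
Suppose there are $a_0,c>0$ such that $\cH\ge c\cA^2$ for all pairs of rearrangements with $\cA\le a_0$. Then $\mu_\Phi$ is stable in $L^r$ for $1<r<\infty$.
\end{lem}

\begin{proof}
Consider a solution starting at distance $\delta\le1$ from $\mu_\Phi$ in $L^r$. Since $L^r\subset H^{-1}$, the functional $\cH$ is Lipschitz on bounded subsets of $L^r\times L^r$. Its conservation and \eqref{follow} give $|\cH(\tilde p,\tilde q)|\le C\delta$ at all times. The quantity $\cA(\tilde p,\tilde q)$ is continuous in time and vanishes initially. For small $\delta$ it therefore stays below $C\sqrt\delta$. We conclude by \eqref{L1}, the bounds $0\le\tilde p,\tilde q\le1$, and \eqref{follow}.
\end{proof}

For a pair of rearrangements we have $2\nu^{-1}\|\nabla u\|^2=\int u(q-\Phi)-\int u(p-\Phi)$. Since $\sqrt{2A(p)}+\sqrt{2A(q)}\le2\sqrt\cA$, estimate \eqref{Hm1} with $U=0$ gives
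\begin{equation}\label{main}
\nu^{-1}\|\nabla u\|^2\le\sqrt\cA\,\big([u]+C\cA^{1/8}\|\nabla u\|\big).
\end{equation}
Using $[u]\le\lambda^{-1/2}\|\nabla u\|$, we deduce
\begin{equation}\label{coer}
\nu^{-1}\|\nabla u\|^2\le\Big(\frac\nu\lambda+C\cA^{1/8}\Big)\cA .
\end{equation}
If $\beta>\beta_c$, then $\nu<\lambda$ and $\cH\ge c\cA$ for small $\cA$. Lemma \ref{burton} proves part 1 of Theorem \ref{thmB}.

If $\Phi$ is nonincreasing, apply \eqref{L1} to the profile $1-\Phi$. It gives
\[
-\cH(\tilde p,\tilde q)\ge\int x(\tilde p+\tilde q-2\Phi)\ge c\big(\|\tilde p-\Phi\|_{L^1}^2+\|\tilde q-\Phi\|_{L^1}^2\big),
\]
which is trivially true for constant $\Phi$ as well. Since $|\cH(\tilde p,\tilde q)|\le C\delta$ as above, stability follows for every $\beta$.

\subsection{Nonlinear instability}\label{sinst}

Let $\nu>\lambda$, and consider solutions whose data are rearrangements of $\Phi$. Let $\bX=(X_n,Y_n)_{n\le J}$. By \eqref{coer}, $\|\nabla u\|\le C\sqrt\cA$. Insert this bound and \eqref{trunc} in the right-hand side of \eqref{main}. If $J$ is large and $a_0$ is small, we find that $\nu^{-1}\|\nabla u\|^2\le\cA/2+C|\bX|^2$ whenever $\cA\le a_0$. Since $\cH(t)=\cH(0)\le\cA(0)$, it follows that
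\begin{equation}\label{slave}
\cA(t)\le2\cA(0)+C|\bX(t)|^2\qquad\text{whenever }\cA(t)\le a_0 .
\end{equation}
By elliptic regularity, $|\omega|\le1$ and \eqref{L1}, we have $\|\nabla u\|_{L^\infty}\le C\|\omega\|_{L^4}\le C\cA^{1/8}$. Also $\|\omega\|_{L^1}+\|\theta\|_{L^1}\le C\sqrt\cA$. So \eqref{modes} takes the form
\begin{equation}\label{ode}
\dot\bX=\mathsf L\bX+O(\cA^{5/8}).
\end{equation}
Let $\gamma=k_n\sqrt{\nu/\lambda_n-1}>0$ be the largest real eigenvalue of the matrix $\mathsf L$, attained at some index $n$. The block form of $\mathsf L$ gives $|e^{t\mathsf L}|\le Ce^{\gamma t}$.

We choose $q(0)=q[\delta\re\psi_n]$ and $p(0)=q[-\delta\re\psi_n]$. By \eqref{firstorder}, $\cA(0)\le C\delta^2$ and $\bX(0)=\delta\mathbf e+O(\delta^2)$, where $\mathbf e$ is the unit vector of the coordinate $X_n$. By \eqref{L1}, these data tend to $\Phi$ in $L^r$ for $r<\infty$. If $\Phi$ is smooth, they are smooth in $(\delta,x,y)$ and converge in $C^\infty$.

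Let $a(t)=\delta e^{\gamma t}$ and $K\ge1$. As long as $\sqrt\cA\le Ka\le\sqrt{a_0}$, Duhamel's formula gives
\begin{equation}\label{duh}
|\bX(t)-\delta e^{t\mathsf L}\mathbf e|\le C(Ka(t))^{5/4}.
\end{equation}
Then \eqref{slave} gives $\sqrt\cA\le C_1a+C(Ka)^{5/4}$, where $C_1\ge1$ and $C$ do not depend on $K$, and $\sqrt{\cA(0)}\le C_1\delta$. Take $K=3C_1$. By continuity, \eqref{duh} holds until the time $t_\delta=O(|\log\delta|)$ at which $a$ equals a small constant $a_1$, independent of $\delta$. At that time,
\[
|X_n(t_\delta)|\ge\delta\cosh\gamma t_\delta-C(Ka_1)^{5/4}\ge a_1/4 .
\]
As $|X_n|\le C\|\nabla u\|$, this proves part 2 of Theorem \ref{thmB}.

\section{On the critical gradient}\label{s5}

In this section $\Phi$ is smooth and $\nu=\lambda$. We write $w=\Phi'$ and $\Psi=\phi(x)\cos ky$, and we recall that $\zeta=\phi\phi'$.

\subsection{The energy at fourth order}

For small real $R$, let $q_R=q[R\Psi]$. By Lagrange's inversion formula, the solution of $x+R\Psi(x,y)=l$ is
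\[
x=l-R\Psi+\frac{R^2}2\partial_x(\Psi^2)-\frac{R^3}6\partial_x^2(\Psi^3)+O(R^4),
\]
with the right-hand side evaluated at $(l,y)$. Averaging in $y$ gives $s=l+\frac{R^2}2\zeta(l)+O(R^4)$. Therefore $\xi_{R\Psi}=x+R\Psi+\frac{R^2}2\zeta+\frac{R^3}2\zeta'\Psi+O(R^4)$, and uniformly on $\Omega$,
\begin{equation}\label{qR}
q_R=\Phi+Rw\Psi+\frac{R^2}2(w\zeta+w'\Psi^2)+R^3\Big(\frac12(w\zeta)'\Psi+\frac16w''\Psi^3\Big)+O(R^4).
\end{equation}
We use $\langle\Psi^2\rangle=\phi^2/2$, $\langle\Psi^4\rangle=3\phi^4/8$ and $(\phi^4)''=8\zeta^2+4\phi^2\zeta'$. Integration by parts gives
\begin{align}
\int\zeta\,(q_R-\Phi)&=\frac{R^2}4\int\zeta\,(w\phi^2)'+O(R^3)=\frac\Gamma4R^2+O(R^3),\label{zonal}\\
\int\Psi q_R&=R+R^3\int\Big(\frac{(w\zeta)'\phi^2}4+\frac{w''\phi^4}{16}\Big)+O(R^4)=R-\frac\Gamma4R^3+O(R^4).\label{crit}
\end{align}
Let $S(R)=\int(x+R\Psi)q_R$. Since $A_{R\Psi}\ge0$, the smooth function $R'\mapsto\int(x+R\Psi)q_{R'}$ is maximal at $R'=R$. Hence $S'(R)=\int\Psi q_R$, and
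\begin{equation}\label{S}
S(R)=S(0)+\frac{R^2}2-\frac\Gamma{16}R^4+O(R^5).
\end{equation}

Now let $(p,q)$ be any pair of rearrangements. After a translation in $y$ we have $X=R\ge0$. Then $u=R\Psi+v$, $\int\Psi\omega=R$ and $\|\nabla u\|^2=\lambda R^2+\|\nabla v\|^2$. Set
\[
\cB=A_{R\Psi}(q)+A_{-R\Psi}(p)\ge0 .
\]
This is well defined for small $\cA$, because $R\le C\sqrt\cA$ by \eqref{coer}.

\begin{prop}\label{quartic}
There are $a_0,c,C>0$ such that $\cA\le a_0$ implies
\[
\cA=\cB+R^2+O(R^4),\qquad\|\nabla v\|^2\le C(\cB+R^6),\qquad\cH\ge c\cB+\frac\Gamma8R^4-CR^5 .
\]
\end{prop}

\begin{proof}
By definition, $\cB=S(R)+S(-R)-2S(0)+\cA-2R^2$. With \eqref{S}, this gives
\begin{equation}\label{AB}
\cA=\cB+R^2+\frac\Gamma8R^4+O(R^5),\qquad
\cH=\cB-\frac{\|\nabla v\|^2}\lambda+\frac\Gamma8R^4+O(R^5).
\end{equation}
In particular $\cB$ is small with $a_0$. The function $v$ is orthogonal to the first eigenspace, so $\int vw\Psi=0$ and $[v]^2\le\|\nabla v\|^2/\lambda_2$. By \eqref{qR}, $q_R-q_{-R}=2Rw\Psi+O(R^3)$. Lemma \ref{key} now yields
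\begin{align*}
\frac2\lambda\|\nabla v\|^2&=\int v(q-q_R)-\int v(p-q_{-R})+\int v(q_R-q_{-R})\\
&\le\Big(2\sqrt\cB\,\big(\lambda_2^{-1/2}+CR^{1/2}+C\cB^{1/8}\big)+CR^3\Big)\|\nabla v\| .
\end{align*}
Since $\lambda<\lambda_2$, we obtain $\lambda^{-1}\|\nabla v\|^2\le(1-c)\cB+CR^6$ for small $a_0$. We insert this in \eqref{AB}.
\end{proof}

If $\Gamma>0$, it follows that $\cH\ge c(\cB+R^4)\ge c'\cA^2$ for small $\cA$. Lemma \ref{burton} then gives stability.

\subsection{Instability without a growing mode}

Let $\Gamma<0$. We take $(p,q)(0)=(q_{-\delta},q_\delta)$, which tends to $(\Phi,\Phi)$ in $C^\infty$. We have $A(q_{\pm\delta})=S(0)-S(\pm\delta)\pm\delta S'(\pm\delta)$. By \eqref{crit} and \eqref{S},
\[
\cA(0)=\delta^2-\frac{3\Gamma}8\delta^4+O(\delta^5),\qquad R(0)^2=\delta^2-\frac\Gamma2\delta^4+O(\delta^5).
\]
Hence the conserved energy satisfies $\cH\le\cA(0)-R(0)^2=\Gamma\delta^4/8+O(\delta^5)<0$.

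As long as $\cA\le a_0$, Proposition \ref{quartic} gives
\begin{equation}\label{neg}
|\cH|+\cB+\|\nabla v\|^2\le CR^4 .
\end{equation}
In particular $R\ge c\delta$. At a given time, translate in $y$ as before and write
\[
2\theta=(q-q_R)+(p-q_{-R})+(q_R+q_{-R}-2\Phi).
\]
The last assertion of Lemma \ref{key}, with \eqref{qR} and \eqref{neg}, gives $\|\theta\|\le CR^2$ and likewise $\|\omega\|\le CR$. Since $\zeta\in H^1_0$ and $[\zeta]=0$, \eqref{Hm1} and \eqref{zonal} give
\[
\int\theta\zeta=\frac\Gamma4R^2+O(R^{5/2}).
\]
By Lemma \ref{radial}, after decreasing $a_0$ independently of $\delta$,
\[
\dot P\ge\frac{k|\Gamma|}4R^3-CR^{7/2}\ge c\delta^3 .
\]
But $|P|\le C\|\theta\|$ is bounded. So $\cA$ reaches $a_0$ in finite time. At that time $a_0=R^2+O(R^4)\le2R^2$, and $\|\nabla u\|^2\ge\lambda a_0/2$. This is the claimed instability.

\subsection{A profile with $\Gamma<0$}

We have $\lambda w\phi=k^2\phi-\phi''$ and $\int\phi\phi'^2\phi''=-\frac13\int\phi'^4$. So \eqref{defGamma} can be written as
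\begin{equation}\label{Gphi}
\lambda\Gamma=\int_0^1\Big(\phi^2\phi''^2-\frac13\phi'^4+2k^2\phi^2\phi'^2\Big)dx .
\end{equation}
We choose $\phi$ first and deduce $\Phi$. For small $a>0$, let $\phi_a$ be a smooth concave function obtained by rounding the two corners of
\[
\min\big(a^{-1/4}x,\ x^{3/4},\ 1-x\big).
\]
The second corner is rounded independently of $a$. The first is rounded inside $(a/2,2a)$, in such a way that $\phi_a(x)=a^{3/4}\varphi(x/a)$ on $[0,2a]$ for a fixed function $\varphi$.

The function $k^2-\phi_a''/\phi_a$ is smooth and positive on $[0,1]$, because $\phi_a$ is concave, positive inside and affine near the walls. Write it as $\lambda w$ with $\int_0^1w=1$, and let $\Phi(x)=\int_0^xw$. Then $\phi_a$ is a positive eigenfunction, hence a positive multiple of the minimizer in \eqref{deflambda}.

Evaluate the right-hand side of \eqref{Gphi} at $\phi_a$. The third term is bounded uniformly in $a$. By scaling, the contribution of $[0,2a]$ to the first two terms does not depend on $a$. Where $\phi_a=x^{3/4}$, these two terms add up to $(\frac9{256}-\frac{27}{256})x^{-1}$. The total is thus $-\frac9{128}\log\frac1a+O(1)$, so $\Gamma<0$ for small $a$. Since $\Gamma=4\pi^2$ for the linear profile, the proof of Theorem \ref{thmB} is complete.

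\section{On the drift-kinetic system}\label{s6}

We keep the coordinates $(x,y)$ but return to the original time and frame. Equation \eqref{kin} says that each $f(\cdot,T)$ is transported by the flow with stream function $V-Tx$.

Global solutions in this sense exist by Schauder's theorem, as for \eqref{model}. Indeed, on a bounded time interval, the potentials vanishing on the walls with $\|\Delta V\|_{L^\infty}\le K_1$ and $\|\nabla\partial_tV\|\le K_2$ form a compact convex subset of $C_tC^1(\bar\Omega)$. Transport followed by the Poisson equation maps this set continuously into itself, for constants $K_1,K_2$ determined by $\int(1+T)\|f(0)\|_{L^\infty}dT$. Uniqueness will not be needed.

We have $\frac d{dt}\int xf=-\int fV_y$ for each $T$. Also $\frac12\frac d{dt}\|\nabla V\|^2=-\iint TfV_y\,dT$ and $\iint fV_y\,dT=0$. Hence
\[
\cH(f)=\int_0^\infty(T-T_0)\int x\,(f-f_*)\,dT-\frac12\|\nabla V\|^2
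\]
is conserved. It is Lipschitz on bounded sets for the norm of Theorem \ref{thmC}.

\subsection{Nonlinear stability}

Let $h=\cM^+-\cM^-$. Then $\int h\,dT=0$ and $(T-T_0)h\ge0$. Transporting $f_*$ along the flows produces states $f=\cM^+-h\,q_T$, where each $q_T$ is a rearrangement of $\Phi$. For such states,
\[
\cH=\cA-\frac12\|\nabla V\|^2,\qquad\cA:=\int(T-T_0)h\,A(q_T)\,dT,\qquad-\Delta V=\int h\,(\Phi-q_T)\,dT .
\]
The Cauchy--Schwarz inequality gives $\int|h|\sqrt{A(q_T)}\,dT\le\sqrt{D\cA}$. Since $h(T_0)=0$, the function $|h|\,|T-T_0|^{-5/3}$ is integrable, and H\"older's inequality gives $\int|h|A(q_T)^{5/8}dT\le C\cA^{5/8}$. So \eqref{Hm1} yields
\begin{equation}\label{kmain}
\|\nabla V\|^2\le\sqrt{2D\cA}\,\big([V]+C\cA^{1/8}\|\nabla V\|\big),
\end{equation}
and therefore $\frac12\|\nabla V\|^2\le(D/\lambda+C\cA^{1/8})\cA$. If $D<\lambda$, then $\cH\ge c\cA$ for small $\cA$. Moreover, by \eqref{L1},
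\[
\int(1+T)\|f-f_*\|\,dT\le C\int(1+T)|h|\,A(q_T)^{1/4}dT\le C\cA^{1/4}.
\]
The distance between an arbitrary solution and the transport of $f_*$ along its flows is constant in time. The proof of Lemma \ref{burton} thus applies and gives stability.

\subsection{Nonlinear instability}

Let $D>\lambda$. We first show that the dispersion relation
\begin{equation}\label{disp}
\int_0^\infty\frac{h(T)}{T-z}\,dT=\lambda
\end{equation}
has a nonreal root. Let $g=(T-T_0)h\ge0$. Since $\int h=0$, for nonreal $z$ equation \eqref{disp} is equivalent to $\int g\,(T-z)^{-1}dT=\lambda(z-T_0)$. With $z=a+ib$, this means
\begin{equation}\label{disp2}
\int\frac{g\,dT}{(T-a)^2+b^2}=\lambda,\qquad\int\frac{(T-a)\,g\,dT}{(T-a)^2+b^2}=\lambda(a-T_0).
\end{equation}
Fix $a\ge0$. As $b\to0$, the first integral tends to $D>\lambda$ if $a=T_0$, and to $+\infty$ otherwise. It decreases strictly to $0$ as $b\to\infty$. So the first equation defines a continuous function $b(a)>0$. Along this curve, the second integral is positive at $a=0$, and is bounded by $(\lambda\int g)^{1/2}$. The intermediate value theorem gives a solution of \eqref{disp2}. Its conjugate is a root too.

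For solutions of the form $f=\cM^+-hq_T$, set $X_n(T)=\int(q_T-\Phi)\bar\psi_n$. The computation leading to \eqref{modes} gives
\[
\partial_tX_n=ik_n\Big(TX_n-\frac1{\lambda_n}\int hX_n\,dT\Big)+\int(q_T-\Phi)\{V,\bar\psi_n\}.
\]
We view $\bX=(X_n)_{n\le J}$ as an element of $L^1(|h|\,dT)^J$, with norm $|\bX|$. As in \eqref{trunc}, $[V]\le C|\bX|+\lambda_{J+1}^{-1/2}\|\nabla V\|$. So \eqref{kmain} and the conservation of $\cH$ give \eqref{slave} for $J$ large and $a_0$ small. Moreover $\|\nabla V\|_{L^\infty}\le C\cA^{1/8}$ and $\int|h|\,\|q_T-\Phi\|_{L^1}dT\le C\sqrt\cA$. Hence \eqref{ode} holds in the mild sense, where $\mathsf L$ is now a finite rank perturbation of the generator of a group of isometries.

We use the following theorem of Vidav \cite{Vid}, in the form of \cite[Theorem 4.1]{HK}. A compact perturbation of the generator of a bounded strongly continuous semigroup has, in each half-plane $\{\re>\tau\}$ with $\tau>0$, a spectrum made of finitely many eigenvalues. If the largest real part of an eigenvalue is $\gamma>0$, the perturbed semigroup is $O(e^{\gamma't})$ for every $\gamma'>\gamma$.

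The eigenvalues of $\mathsf L$ with positive real part are the numbers $ik_nz$ with $\operatorname{Im}z<0$ and $\int h\,(T-z)^{-1}dT=\lambda_n$. The corresponding eigenvector $\mathbf e$ has the single nonzero component $X_n=(T-z)^{-1}$. By \eqref{disp}, such eigenvalues exist. Choose one with the largest real part $\gamma$, and take
\[
q_T(0)=q\Big[\delta\re\frac{\psi_n}{T-z}\Big].
\]
Then $f(0)\ge0$. Since $(T-z)^{-1}$ is bounded, \eqref{firstorder} gives $\cA(0)\le C\delta^2$ and $\bX(0)=\delta\mathbf e+O(\delta^2)$. We have $|e^{t\mathsf L}\mathbf e|=e^{\gamma t}|\mathbf e|$, and the semigroup bound with $\gamma'=9\gamma/8<5\gamma/4$ suffices for \eqref{duh}. The bootstrap of Section \ref{sinst} therefore applies. At the time when $\delta e^{\gamma t}=a_1$, it gives
\[
C\|\nabla V\|\ge\Big|\int hX_n\,dT\Big|\ge\lambda_na_1-Ca_1^{5/4}\ge\lambda_na_1/2 .
\]
This proves Theorem \ref{thmC}.

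\begin{rque}
The H-mode persists in the kinetic model. Indeed, $h/(T-T_0)\le\max(\cM^+,\cM^-)/T^-$, so for every $K>0$,
\[
D\le\frac2K+\frac1{T^-}\int_{|T-T_0|<K}(\cM^++\cM^-)\,dT .
\]
If $T^+\to\infty$ with $T^-$ fixed, then $T_0\to\infty$ and the last integral tends to $0$. Hence $D\to0$, and strong heating gives stability. On the other hand, $D$ is homogeneous of degree $-1$ in $(T^+,T^-)$, so the unstable case occurs as well.
\end{rque}

\section{Conclusion}

For the equilibrium of \cite{HK}, nonlinear confinement begins exactly at the linear threshold and holds at the threshold itself. The loss of confinement below it is gradual, with the amplitude given by \eqref{defm}. The linear threshold is also the nonlinear one for every monotone profile, in the bi-temperature model and for the Maxwellian mixtures of the kinetic model.

Some cases are not decided here. These are the critical value $\beta=\beta_c$ when $\Phi$ is not smooth or $\Gamma=0$, the critical value $D=\lambda$ in the kinetic model, and nonmonotone profiles, for which the quantity $A$ has no sign.

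\end{document}
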